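\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Majority dynamics below polynomial degree]{Majority dynamics below polynomial degree: unanimity and its time in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider majority dynamics on the binomial random graph $G(n,p)$ with $p=d/n$, started from uniformly random states in $\{-1,+1\}$. We show that if $d\ge \exp((\log n)^{\alpha})$ for a fixed $\alpha>9/10$, then with high probability every vertex adopts the state of the initial majority. This proves a conjecture of Benjamini, Chan, O'Donnell, Tamuz and Tan in a range of degrees $d=n^{o(1)}$; the best previous result, by Goel and Sah, requires $d\ge n^{\eps}$.

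For $d\le n^{3/5}$ we also determine the number of rounds to within one. It equals $\lceil \log n/\log d\rceil$ whenever $\log n/\log d$ stays away from the integers.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that at time $t\ge 0$ each vertex $v$ of a graph holds a state $S_t(v)\in\{-1,+1\}$. Let $N(v)$ be the neighbourhood of $v$, and call
$$h_t(v):=\sum\nolimits_{u\in N(v)}S_t(u)$$
the \emph{field} of $v$. In \emph{majority dynamics} all vertices update simultaneously by the rule
$$S_{t+1}(v):=\begin{cases}\sgn h_t(v)&\text{if } h_t(v)\neq 0,\\ S_t(v)&\text{if } h_t(v)=0.\end{cases}$$
On a finite graph the process ends in an orbit of length one or two~\cite{GO}. The basic question is whether the vertices then agree.

We study this question on the binomial random graph $G(n,p)$ with vertex set $V_n=\{1,\dots,n\}$. We write $d=np$ and $M_t=\sum_{v\in V_n}S_t(v)$. Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite{BCOTT} conjectured that if $S_0$ is uniformly random and $d\to\infty$, then with high probability (that is, with probability $1-o(1)$) all but $o(n)$ vertices eventually agree.

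Fountoulakis, Kang and Makai~\cite{FKM} proved that for every $\eps>0$ there is a $\lambda$ such that, if $d\ge\lambda n^{1/2}$ and $n$ is large, then with probability at least $1-\eps$ all vertices have state $\sgn M_0$ after four rounds. Unanimity was then established for $d\gg n^{2/5}\log n$ by Chakraborti, Kim, Lee and Tran~\cite{CKLT}, for $d\gg n^{1/3}\log^{2/3}n$ by Kim and Tran~\cite{KT}, and for $d\gg n^{1/3}$ by Jaffe~\cite{J}. Recently Goel and Sah~\cite{GS} covered $d\ge n^{\gamma}$ for every fixed $0<\gamma<1/2$, with a bound of $2\lfloor 1/\gamma\rfloor+2$ rounds.

Each of these results concerns a bounded number of rounds. When $d=n^{o(1)}$, the process has to be followed for a number of rounds that grows with $n$. Our main theorem does this.

\begin{theorem}\label{thm:main}
Fix $\alpha>9/10$ and $\eps>0$. Let $d\ge\exp((\log n)^\alpha)$, put $\ell=\log n/\log d$, and let $S_0$ be uniformly random and independent of $G(n,p)$. With high probability all vertices have state $\sgn M_0$ after $\lfloor\ell\rfloor+3$ rounds. If moreover $d\le n^{3/5}$, then with high probability the first time $t^*$ at which the vertices are unanimous satisfies
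$$\ell-\eps<t^*\le\lceil \ell+\eps\rceil .$$
\end{theorem}

So for $d\le n^{3/5}$ and $\ell$ bounded away from the integers we have $t^*=\lceil\ell\rceil$, which is also the diameter of $G(n,p)$ (see~\cite{Bol}). For polynomial degrees this is about half of the bound in~\cite{GS}.

Theorem~\ref{thm:main} follows from a result on deterministic initial states, in which the initial lead may be much smaller than $\sqrt n$.

\begin{theorem}\label{thm:lead}
Fix $\alpha>9/10$ and $\eps>0$, and let $\exp((\log n)^\alpha)\le d\le n^{3/5}$. Let $S_0$ be a fixed configuration with $M_0\ge \sqrt n\,d^{-1/4+\eps}$, and put $\ell_0=2\log(n/M_0)/\log d$. With high probability,
\begin{enumerate}
\item[(i)] $M_t=M_0\,d^{\,t/2+o(1)}$ uniformly for all integers $0\le t\le \ell_0-\eps$;
\item[(ii)] all vertices have state $+1$ after $\lceil\ell_0+\eps\rceil$ rounds.
\end{enumerate}
\end{theorem}

Fixed leads in sparse random graphs were studied by Tran and Vu~\cite{TV} and in~\cite{J,KT,GS}. For $d=n^{o(1)}$, the best of the earlier bounds requires a lead of order $nd^{-3/2}=n^{1-o(1)}$.

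Section~\ref{sec:outline} explains the idea of the proof and fixes notation. In Section~\ref{sec:spread} we bound the effect of a small perturbation from above. In Section~\ref{sec:ties} we show that many vertices are tied in every round. The theorems are deduced in Section~\ref{sec:unanimity}. Section~\ref{sec:llt} contains the proof of a local limit theorem, and Section~\ref{sec:discussion} describes what remains open.

\section{Heuristic and proof outline}\label{sec:outline}

The heuristic of~\cite{BCOTT} is that the lead is multiplied by about $\sqrt d$ in each round. Here is one way to see this. Change the initial state of one vertex from $-1$ to $+1$. A field has standard deviation about $\sqrt d$, so about $\sqrt d$ of the $d$ neighbours of any vertex should be nearly tied. Each changed state should therefore change about $\sqrt d$ states in the next round. The comparison of two initial configurations through tied vertices was used for the first rounds in~\cite{CKLT,KT}.

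The main task is to show that ties remain frequent as $t$ grows. To analyse one vertex, we prescribe its states and let the rest of the graph react. This is the idea of the dynamic cavity method, which Kanoria and Montanari~\cite{KM} made rigorous on regular trees for a bounded number of rounds. The classification of vertices by their histories, and the Gaussian description of the fields, appear in~\cite{KM} and in~\cite{GS}. Our version (Lemma~\ref{lem:safe}) needs neither a tree nor graph enumeration: the edges from the prescribed vertex to vertices that have never been close to a tie need not be exposed.

As a result, the event that a vertex has a given history is essentially the event that a shifted Gaussian vector lies in an orthant. A tie at time $t$ corresponds to one face of this orthant. For bounded $t$ every face has measure bounded below. For growing $t$ the covariance matrix may be nearly singular, and a bound in terms of its least eigenvalue alone deteriorates too fast under iteration. We avoid this loss by constructing, for a typical history, a point of the face whose Gaussian norm is bounded independently of that eigenvalue (Lemmas~\ref{lem:good} and~\ref{lem:face}).

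This gives the expected lead in each round, and the Efron--Stein inequality gives concentration. Once the lead exceeds $nd^{-1/2+\eps}$, a single further round produces unanimity.

\subsection*{Notation}
We may assume that $9/10<\alpha<1$. Except in the proof of Theorem~\ref{thm:main}, we assume $\exp((\log n)^\alpha)\le d\le n^{3/5}$. Put
$$T=\lceil(\log n)^{1-\alpha}\rceil+2,\qquad L=T^8(\log T)^5,\qquad m=\lceil\log^2n\rceil,\qquad K=2^Tm^3 .$$
Since $9(1-\alpha)<\alpha$, we have
\begin{equation}\label{eq:small}
e^{LT}=d^{o(1)}\qquad\text{and}\qquad K^T=d^{o(1)} .
\end{equation}
The \emph{history} of $v$ up to time $t$ is $S_{\le t}(v)=(S_0(v),\dots,S_t(v))$. Coordinates of such vectors are numbered from $0$. The adjacency matrix is $A$, and $e(D,D')=\sum_{u\in D,w\in D'}A_{uw}$. We count ties by
$$P_t:=\big|\{w\in V_n:\ h_t(w)=0\text{ and }|h_s(w)|\ge2\text{ for all }s<t\}\big| .$$
The letter $C$ denotes absolute constants, and $n$ is large. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. Unless stated otherwise $S_0$ is deterministic, and all estimates are uniform in $S_0$, $d$ and $t$.

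On a fixed graph, $S_t(v)$ is a non-decreasing odd function of $S_0$. We use this, and the inequalities of Chernoff, Bernstein, Harris and Efron--Stein (see~\cite{BLM}), throughout.

\section{The spread of a perturbation}\label{sec:spread}

Fix $t<T$, a set $B\subseteq V_n$, and a non-empty family $\cS$, each member $\sigma$ of which assigns a history in $\{-1,+1\}^{t+1}$ to every vertex of $B$. In the \emph{$\sigma$-process} $S^\sigma_0,\dots,S^\sigma_t$, the vertices of $B$ follow $\sigma$, while the others start from $S_0$ and obey the majority rule. If $\sigma$ is the true history of $B$, this is the true process.

Call $w\notin B$ \emph{safe} if, for each $s<t$, the numbers
\begin{equation}\label{eq:inner}
g^\sigma_s(w):=\sum\nolimits_{u\in N(w)\setminus B}S^\sigma_s(u),\qquad\sigma\in\cS,
\end{equation}
are either all greater than $|B|$ or all less than $-|B|$. Let $U$ be the set of safe vertices. Let $\cF$ be the $\sigma$-algebra generated by $U$ and by the status of all pairs other than those between $B$ and $U$.

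\begin{lemma}[Unexposed edges]\label{lem:safe}
The $\sigma$-processes with $\sigma\in\cS$ are $\cF$-measurable. Conditionally on $\cF$, the pairs between $B$ and $U$ are edges independently with probability $p$.
\end{lemma}

\begin{proof}
Take any graph and alter some pairs between $B$ and $U$. By induction on $s$, no $S_s^\sigma$ changes. Indeed, the vertices of $B$ follow $\sigma$, the vertices outside $B\cup U$ keep their neighbours, and the next state of $w\in U$ is $\sgn g_s^\sigma(w)$ whatever its edges to $B$ are. Hence $U$ does not change either. So every atom of $\cF$ is a subcube of the space of graphs, whose free coordinates are exactly the pairs between $B$ and $U$.
\end{proof}

\begin{lemma}[Neighbourhoods]\label{lem:nbhd}
For every $S_0$, w.o.p.\ the following hold for all $t<T$ and $u\in V_n$.
\begin{enumerate}
\item[(a)] $|N(u)|\le2d$, and $e(D,D')\le m\max\{|D|,|D'|\}$ for all $D,D'\subseteq V_n$ with $|D|\le n/d$.
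\item[(b)] For each integer $j$, at most $2^Tmn/\sqrt d$ vertices $w$ have $h_t(w)=j$.
\item[(c)] At most $K\sqrt d/10$ neighbours $w$ of $u$ have $\min_{s\le t}|h_s(w)|\le3m$.
\item[(d)] If $S_t(u)=-1$, then at least $p(P_t-3d)/2-m$ neighbours $w$ of $u$ have $h_t(w)=-1$.
\item[(e)] $|h_t(u)-pM_t|\le K\sqrt d$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:nbhd}. We first draw the consequences. From now on $\delta\in(0,1/10]$ is fixed, and $k\ge0$ and $b$ are integers such that
\begin{equation}\label{eq:kb}
\sqrt n\,d^{-1/4+\delta}\le b\le n\,d^{-k/2-\delta}.
\end{equation}
It follows that
\begin{equation}\label{eq:k}
d^k\le nd^{1/2-4\delta},\qquad k<T,\qquad 2(K\sqrt d)^{k-1}\le\sqrt n\,d^{-1/4}\le n/d .
\end{equation}

For $D\subseteq V_n$ and $s<T$, let $\partial_sD$ be the set of vertices $w$ that have a neighbour in $D$ and satisfy $|h_s(w)|\le3|N(w)\cap D|$. A configuration that agrees with $S_s$ outside $D$ agrees, one round later, with $S_{s+1}$ outside $D\cup\partial_sD$. This remains true if the vertices of $D$ disobey the rule, or if pairs inside $D$ are altered.

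Suppose that (a) and (c) hold and $|D|\le n/d$. By (a), at most $|D|$ vertices have more than $m$ neighbours in $D$. The other vertices of $\partial_sD$ are counted by (c). Hence
\begin{equation}\label{eq:envelope}
|D\cup\partial_sD|\le K\sqrt d\,|D| .
\end{equation}

\begin{lemma}[Influence and variance]\label{lem:var}
Let $S_0$ be arbitrary and $t\le k$.
\begin{enumerate}
\item[(i)] W.o.p., changing the initial state of one vertex changes the history up to time $t$ of at most $(K\sqrt d)^t=d^{t/2+o(1)}$ vertices.
\item[(ii)] If $|F|\le1$, then $\Var\big[\sum_wF(S_{\le t}(w))\big]\le n\,d^{\,t-1/2+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), iterate \eqref{eq:envelope}, as \eqref{eq:k} permits.

For (ii) we may assume $t\ge1$. Suppose that the conclusions of Lemma~\ref{lem:nbhd} hold, and alter the status of one pair. No history up to time $t$ changes unless an endpoint $w$ has $\min_{s<t}|h_s(w)|\le1$. By (b), there are at most $Kn^2/\sqrt d$ such pairs. At time $1$ only the two endpoints can be affected, so by \eqref{eq:envelope} at most $2(K\sqrt d)^{t-1}$ histories change. By the Efron--Stein inequality the variance is at most
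$$p\cdot Kn^2d^{-1/2}\cdot16(K\sqrt d)^{2t-2}+o(1)=n\,d^{\,t-1/2+o(1)}.\qedhere$$
\end{proof}

\subsection{Neighbourhoods: proof of Lemma~\ref{lem:nbhd}}\label{sec:nbhd}

The degree bound follows from the Chernoff bound. If $|D|\le n/d$ and $\max\{|D|,|D'|\}=a\ge1$, then the number of edges between $D$ and $D'$ is binomial with mean at most $a$. It exceeds $ma/2$ with probability at most $(2e/m)^{ma/2}$. There are at most $(n+1)^{2a}$ such pairs of sets, and (a) follows.

We prove (b) by induction on $t$. Apply Lemma~\ref{lem:safe} with $|B|=m$ and $\cS=\{\sigma\}$. Given $\cF$, the fields at time $t$ of the vertices of $B$ in the $\sigma$-process are independent. If $|U|\ge n/2$, then each has an independent summand of the form $\pm\mathrm{Bin}(n',p)$ with $n'\ge n/4$. So they all equal $j$ with probability at most $(C/\sqrt d)^m$.

If $\sigma$ is the true history of $B$, then every unsafe $w\notin B$ has $\min_{s<t}|h_s(w)|\le2m$, so (b) at the earlier times gives $|U|\ge n/2$. Summing over $\sigma$, the probability that (b) holds before time $t$ and that $h_t=j$ on all of $B$ is at most $(C2^T/\sqrt d)^m$. If more than $x=2^Tmn/\sqrt d$ vertices have $h_t=j$, then there are at least $(x/m)^m$ such sets $B$. By Markov's inequality, (b) first fails at time $t$ with the value $j$ with probability at most
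$$(en/m)^m\,(C2^T/\sqrt d)^m\,(m/x)^m=(eC/m)^m .$$
This proves (b).

Now apply Lemma~\ref{lem:safe} with $B=\{u\}$ and $\cS=\{\sigma\}$. The sets $Q_{t,j}=\{w\in U:g^\sigma_t(w)=j\}$ are $\cF$-measurable. By the inequalities of Chernoff and Bernstein, w.o.p.
\begin{gather}
p|Q_{t,j}|/2-m\le|N(u)\cap Q_{t,j}|\le2p|Q_{t,j}|+m,\label{eq:Q}\\
\Big|\sum\nolimits_{w\in U}(A_{uw}-p)S_t^\sigma(w)\Big|\le m\sqrt d.\label{eq:sum}
\end{gather}
Since $2^T\le n$, these hold w.o.p.\ for all $u,t,j,\sigma$ simultaneously. We use them with $\sigma$ the true history of $u$.

If $w$ is counted in (c), consider the first $s$ with $|g_s^\sigma(w)|\le3m+1$. Then $w\in Q_{s,j}$ for some $|j|\le3m+1$. By (b), $|Q_{s,j}|\le2^{T+1}mn/\sqrt d$. So by \eqref{eq:Q} there are $O(T2^Tm^2\sqrt d)=o(K\sqrt d)$ such neighbours, which proves (c).

The set $Q_{t,0}$ contains every vertex outside $N(u)\cup\{u\}$ that is counted by $P_t$. Also, $h_t=S_t(u)$ on $N(u)\cap Q_{t,0}$. So (d) follows from \eqref{eq:Q}.

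Finally, every unsafe $w\ne u$ has $\min_{s<t}|h_s(w)|\le2$. Hence $p(n-|U|)=o(K\sqrt d)$ by (b), and $|N(u)\setminus U|\le K\sqrt d/10$ by (c). Together with \eqref{eq:sum} this gives (e).\qed

\section{The number of ties}\label{sec:ties}

This section is devoted to the following lemma. Recall that $k$ and $b$ satisfy \eqref{eq:kb}.

\begin{lemma}[Ties]\label{lem:ties}
If $|M_0|\le b$, then with high probability $P_t\ge e^{-L}n/\sqrt d$ for all $t<k$.
\end{lemma}

Throughout the section we assume $k\ge1$ and $|M_0|\le b$, and $v$ is a uniformly random vertex, independent of the graph. We set up an induction in Sections~\ref{sec:hist} and~\ref{sec:single}, and carry it out in Section~\ref{sec:step} subject to four technical lemmas. These are proved in Sections~\ref{sec:anti}--\ref{sec:face} and~\ref{sec:llt}.

\subsection{The distribution of histories}\label{sec:hist}

For $t\le k$ and $\tau\in\{-1,+1\}^{t+1}$, let $\hat\nu(\tau)$ be the proportion of vertices with history $\tau$, and let $\nu(\tau)=\EE\hat\nu(\tau)=\PP[S_{\le t}(v)=\tau]$. We write $\EE_\nu$ for expectation over a history $\tau$ with law $\nu$, and put
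$$\Sigma_t=\big(\EE_\nu[\tau_r\tau_s]\big)_{0\le r,s\le t},\qquad q(r,s)=\PP[S_r(v)\ne S_s(v)] .$$
By Lemma~\ref{lem:var}(ii), \eqref{eq:k} and Chebyshev's inequality, for $t<k$ we have
\begin{equation}\label{eq:conc}
\PP\big[\,|\hat\nu(\tau)-\nu(\tau)|>d^{-1/5}\text{ for some }\tau\in\{-1,+1\}^{t+1}\big]\le d^{-3/5}.
\end{equation}

Let $\cG$ be the event that all degrees are at most $2d$, that $\|A-\EE A\|_{\mathrm{op}}\le C\sqrt d$, that $|\hat\nu(\tau)-\nu(\tau)|\le d^{-\delta}$ for all histories of length at most $k+1$, and that $|M_t|\le nd^{-1/2-\delta/2}$ for all $t<k$. Then
\begin{equation}\label{eq:G}
\PP[\cG]=1-O(d^{-\delta}).
\end{equation}
Indeed, whenever $d\ge\log n$ the bound on the operator norm holds with probability at least $1-1/n$, for a suitable absolute constant $C$ \cite[Theorem~5.2]{LR}. Next, $\EE M_t$ is an odd function of $M_0$, and we can reverse the sign of $M_0$ by changing $|M_0|$ states. So Lemma~\ref{lem:var}(i) gives $|\EE M_t|\le bd^{t/2+o(1)}\le nd^{-1/2-\delta+o(1)}$ for $t<k$. Finally, the variances in Lemma~\ref{lem:var}(ii) are at most $n^2d^{-4\delta+o(1)}$ for $t=k$ and at most $n^2d^{-1-4\delta+o(1)}$ for $t<k$, and we apply Chebyshev's inequality.

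We also have
\begin{equation}\label{eq:pos}
\EE_\nu[\tau_r\tau_s]\ge-d^{-1/4}\qquad\text{for all } r,s<k .
\end{equation}
To see this, note that the left side depends on $S_0$ only through $M_0$. Its average over a uniformly random $S_0$ is non-negative, by the Harris inequality. By Lemma~\ref{lem:var}(i), it changes by at most $d^{(k-1)/2+o(1)}/n$ when $M_0$ changes by $2$. So it is at least $-(\sqrt n+b)d^{(k-1)/2+o(1)}/n\ge-d^{-1/4}$.

Our induction hypothesis is the following statement, which is vacuous for $t=0$.
\begin{itemize}
\item[$(\mathrm H_t)$] For each $1\le s\le t$ there is $\sigma\in\{-1,+1\}^s$ with $\nu(\sigma,+1),\ \nu(\sigma,-1)\ge e^{-9L/10}$.
\end{itemize}
\emph{For the rest of Section~\ref{sec:ties}, we fix $t<k$ and assume $(\mathrm H_t)$.} As $(\mathrm H_t)$ implies $(\mathrm H_s)$ for $s\le t$, whatever we derive for $t$ also holds at earlier times.

\begin{claim}\label{clm:eig}
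Every eigenvalue of $\Sigma_t$ is at least $e^{-L}$.
\end{claim}

\begin{proof}
Suppose that $\EE_\nu(a\cdot\tau)^2\le1$, so that $|a\cdot\tau|\le\nu(\tau)^{-1/2}$. For each $s\le t$ there are two histories of length $t+1$ that first differ in coordinate $s$, each of probability at least $2^{-T}e^{-9L/10}$. (For $s=0$ this holds because $|M_0|=o(n)$.) Taking their difference gives $|a_s|\le2^{T/2}e^{9L/20}+\sum_{r>s}|a_r|$. Hence $\sum_s|a_s|\le2^{3T/2}e^{9L/20}\le e^{L/2}$.
\end{proof}

For $s\le t$ and $y\in\RR^{s+1}$, put $\|y\|=(y^{\mathsf T}\Sigma_s^{-1}y)^{1/2}$. This is the least number such that
\begin{equation}\label{eq:dual}
|a\cdot y|\le\|y\|\,\big(\EE_\nu(a\cdot\tau)^2\big)^{1/2}\qquad\text{for all }a\in\RR^{s+1}.
\end{equation}
For every real function $f$ of the history, we therefore have
\begin{equation}\label{eq:norm}
|y_r|\le\|y\|,\qquad\|\EE_\nu[f\tau]\|^2\le\EE_\nu f^2,\qquad\|\tau\|^2\le1/\nu(\tau),\qquad\EE_\nu\|\tau\|^2=s+1\le T .
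\end{equation}

\subsection{The fields of one vertex}\label{sec:single}

Apply Lemma~\ref{lem:safe} with $B=\{v\}$ and with $\cS$ the family of \emph{all} $\sigma\in\{-1,+1\}^{t+1}$ such that $\sigma_0=S_0(v)$. Write $\cF_t$ for the resulting $\sigma$-algebra, enlarged by the choice of $v$. A safe vertex has its true history in every $\sigma$-process. Put
$$\kappa=\sqrt{d(1-p)},\qquad Y=\frac1\kappa\sum_{w\in U}(A_{vw}-p)S_{\le t}(w)\in\RR^{t+1}.$$
In the $\sigma$-process, the field of $v$ at time $s\le t$ is $\kappa(Y_s+\theta^\sigma_s)$, where
\begin{equation}\label{eq:theta}
\kappa\theta_s^\sigma=p\sum_{w\in U}S_s(w)+\sum_{w\in N(v)\setminus U}S^\sigma_s(w).
\end{equation}
The number $\theta_s^\sigma$ is $\cF_t$-measurable. It depends on $\sigma$ only through $\sigma_0,\dots,\sigma_{s-1}$, and it is non-decreasing in these.

Let $D_0=\{v\}$ and $D_{s+1}=D_s\cup\partial_sD_s$. Every $S_s^\sigma$ agrees with $S_s$ outside $D_s$, so $|g^\sigma_s(w)-h_s(w)|\le2|N(w)\cap D_s|$. Hence a vertex $w\notin D_t$ with $|h_s(w)|\ge2$ for all $s<t$ is safe. By \eqref{eq:k} and \eqref{eq:envelope}, w.o.p.
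\begin{equation}\label{eq:unsafe}
n-|U|\le n/d+\big|\{w:\ |h_s(w)|\le1\text{ for some }s<t\}\big| .
\end{equation}
Let $\cR_t\in\cF_t$ be the event that, for every $\tau\in\{-1,+1\}^{t+1}$, the number of safe vertices with history $\tau$ is within $2nd^{-1/5}$ of $n\nu(\tau)$. By \eqref{eq:conc}, \eqref{eq:unsafe} and Lemma~\ref{lem:nbhd}(b),
\begin{equation}\label{eq:R}
\PP[\cR_t]\ge1-2d^{-3/5}.
\end{equation}

Let $\Gamma$ be a centred Gaussian vector with covariance $\Sigma_t$, and let $\varphi$ be its density. Thus $\Gamma$ is a standard Gaussian vector for the norm $\|\cdot\|$. A \emph{box} is a product of possibly unbounded intervals. When $t=0$, an integral over $\RR^t$ means the value of the integrand.

\begin{lemma}[Local limit theorem]\label{lem:llt}
On $\cR_t$ the following hold.
\begin{enumerate}
\item[(i)] $\big|\PP[Y\in W\mid\cF_t]-\PP[\Gamma\in W]\big|\le d^{-1/6}$ for every convex $W\subseteq\RR^{t+1}$.
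\item[(ii)] If $J\subseteq\RR^t$ is a box and $\kappa x+p\sum_{w\in U}S_t(w)$ is an integer, then
$$\Big|\kappa\,\PP[Y\in J\times\{x\}\mid\cF_t]-\int_J\varphi(y,x)\,dy\Big|\le d^{-1/6}.$$
\end{enumerate}
\end{lemma}

The next lemma removes, in expectation, the factor $2^Tm$ from Lemma~\ref{lem:nbhd}(b).

\begin{lemma}\label{lem:anti}
For every integer $j$ we have $\PP[h_t(v)=j]\le2/\sqrt d$.
\end{lemma}

Call $\zeta\in\{-1,+1\}^{t+1}$ \emph{good} if there is $z\in\RR^{t+1}$ with
$$\|z\|\le e^{L/(10T)},\qquad\zeta_tz_t=1,\qquad\zeta_sz_s\ge1\quad\text{for all }s<t .$$

\begin{lemma}\label{lem:good}
The vector $(S_1(v),\dots,S_{t+1}(v))$ is good with probability $1-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:face}
Let $\zeta$ be good, let $\theta\in\RR^{t+1}$ satisfy $\|\theta\|=O(\sqrt T)$, and put $\eta=e^{-3L/5}$. Let $J=\{y\in\RR^t:\zeta_sy_s\ge\eta\text{ for all }s<t\}$. Then
$$\int_J\varphi\big((y,x)-\theta\big)\,dy\ge e^{-L/5}\qquad\text{whenever }|x|\le\eta .$$
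\end{lemma}

\subsection{The induction step: proof of Lemma~\ref{lem:ties}}\label{sec:step}

It suffices to prove $(\mathrm H_{t+1})$ together with
\begin{equation}\label{eq:goal}
\PP[P_t\le e^{-L}n/\sqrt d]=O(2^{-T}),
\end{equation}
since we can then sum \eqref{eq:goal} over $t<k$.

Call a vertex $w$ \emph{typical} if $(S_1(w),\dots,S_{t+1}(w))$ is good and $\|(h_0(w),\dots,h_t(w))\|\le C_1\kappa\sqrt T$, where $C_1$ is a large constant. On $\cG$, at least half of the vertices are typical. Indeed, by Lemma~\ref{lem:good} only $o(n)$ vertices fail the first condition. For the second, let $X$ be the matrix with columns $S_0,\dots,S_t$, so that the rows of $AX$ are the vectors of fields. By Claim~\ref{clm:eig}, each row of $(\EE A)X$ has norm at most $e^{L/2}\sqrt T(d^{1/2-\delta/2}+1)=o(\sqrt d)$. The squared norms of the rows of $(A-\EE A)X$ add up to
$$\big\|(A-\EE A)X\Sigma_t^{-1/2}\big\|_{\mathrm F}^2\le Cd\,\big\|X\Sigma_t^{-1/2}\big\|_{\mathrm F}^2=Cdn\sum\nolimits_\tau\hat\nu(\tau)\|\tau\|^2\le2CdnT,$$
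where $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. So at most $n/4$ vertices fail the second condition.

For a number $R$, let $\mathcal B$ be the event that $P_t\le R$, $|N(v)|\le2d$ and $v$ is typical. Let $\mathcal A\in\cF_t$ be the event that $\cR_t$ holds and $\PP[\mathcal B\mid\cF_t]\ge2^{-T}$. By \eqref{eq:G} and \eqref{eq:R},
\begin{equation}\label{eq:A}
\PP[\mathcal A]\ge\tfrac12\,\PP[P_t\le R]-O(2^{-T}).
\end{equation}

Fix an atom of $\cF_t$ contained in $\mathcal A$. There is a good $\zeta$ such that, with conditional probability at least $4^{-T}$, the event $\mathcal B$ holds and $(S_1(v),\dots,S_{t+1}(v))=\zeta$. Put $\sigma=(S_0(v),\zeta_0,\dots,\zeta_{t-1})$. Then $\|Y+\theta^\sigma\|\le C_1\sqrt T$ with conditional probability at least $4^{-T}$. By Lemma~\ref{lem:llt}(i), $\|\Gamma+\theta^\sigma\|\le C_1\sqrt T$ with probability at least $4^{-T}/2$. On the other hand,
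$$\PP[\|\Gamma\|\ge4\sqrt T]\le e^{-4T}\,\EE e^{\|\Gamma\|^2/4}\le e^{-4T}2^{T/2}<4^{-T}/2 .$$
Hence $\|\theta^\sigma\|\le(C_1+4)\sqrt T$.

If $\zeta_s(Y_s+\theta_s^\sigma)\ge\eta$ for all $s<t$, then $\sigma$ is the true history of $v$. Also $\kappa\eta\ge2$. So Lemmas~\ref{lem:llt}(ii) and~\ref{lem:face} show that, for every integer $j$ with $|j|\le\kappa\eta$,
\begin{equation}\label{eq:hit}
\PP\big[S_{\le t}(v)=\sigma,\ |h_s(v)|\ge2\text{ for all }s<t,\ h_t(v)=j\bigm|\cF_t\big]\ge\frac{e^{-L/5}}{2\kappa}.
\end{equation}

First take $R=n$. Then $\PP[\mathcal A]\ge1/3$, so some $\sigma$ is chosen on atoms of total probability at least $2^{-T}/3$. Summing \eqref{eq:hit} over positive $j$, and then over negative $j$, gives
$$\nu(\sigma,\pm1)\ge2^{-T}\eta e^{-L/5}/12\ge e^{-9L/10}.$$
This proves $(\mathrm H_{t+1})$.

Now take $R=e^{-L}n/\sqrt d$, which exceeds $5d$. Consider two outcomes in the same atom, in both of which $v$ has history $\sigma$. All states up to time $t$ agree in them. So the fields agree too, except at $v$ and at its neighbours in either outcome. One such outcome lies in $\mathcal B$. Therefore every outcome counted in \eqref{eq:hit} with $|N(v)|\le2d$ has $P_t\le R+4d+1\le2R$. Taking $j=0$, we obtain
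$$\PP[\mathcal A]\,\frac{e^{-L/5}}{2\kappa}\le\PP[v\text{ is counted by }P_t,\ P_t\le2R]+n^{-\omega(1)}\le\frac{3R}n .$$
Thus $\PP[\mathcal A]\le6e^{-4L/5}$, and \eqref{eq:goal} follows from \eqref{eq:A}.\qed

\subsection{Anti-concentration: proof of Lemma~\ref{lem:anti}}\label{sec:anti}

Fix an atom of $\cF_t$ contained in $\cR_t$. For $y\in\RR^{t+1}$ define $\sigma=\sigma(y)\in\cS$ recursively by $\sigma_{s+1}=\sgn(y_s+\theta_s^\sigma)$, with $\sigma_{s+1}=\sigma_s$ in case of a tie. Then $\sigma(y)$ is non-decreasing in $y$, and $\sigma(Y)$ is the true history of $v$. Hence $h_t(v)=\kappa\Phi(Y)$, where $\Phi(y)=y_t+\theta_t^{\sigma(y)}$.

The set $\{y:\sigma(y)=\sigma\}$ has the form $J_\sigma\times\RR$ for a box $J_\sigma$. So $\Phi(\Gamma)$ has the continuous density
$$g(x)=\sum_{\sigma\in\cS}\int_{J_\sigma}\varphi(y,x-\theta^\sigma_t)\,dy,$$
and Lemma~\ref{lem:llt}(ii) gives $\kappa\,\PP[h_t(v)=j\mid\cF_t]\le g(j/\kappa)+2^Td^{-1/6}$. By \eqref{eq:R}, it suffices to show that $g\le1$.

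Let $e_t$ be the last coordinate vector, let $\one$ be the all-ones vector, and put $y^+=\Sigma_t(e_t+\one/T)$. Then $\|y^+\|\le2$. By \eqref{eq:pos}, all entries of $y^+$ are positive and $y^+_t\ge1$. Write $\Gamma=\xi y^+/\|y^+\|+\Gamma'$, where $\xi$ is standard normal and independent of $\Gamma'$. For fixed $\Gamma'$, monotonicity shows that $\Phi(\Gamma)-\xi/2$ is non-decreasing in $\xi$. So $\Phi(\Gamma)$ lies in any given interval of length $a$ with probability at most $2a/\sqrt{2\pi}\le a$.\qed

\subsection{Good histories: proof of Lemma~\ref{lem:good}}\label{sec:good}

For $t=0$ we can take $z=\zeta$, so let $t\ge1$. Put $q_0=(T\log T)^{-4}$, and call two times $r,s<t$ \emph{close} if $q(r,s)\le q_0$. We show that $\zeta$ is good provided that
\begin{equation}\label{eq:smooth}
\zeta_{r+1}=\zeta_{s+1}\qquad\text{for all close }r,s<t,
\end{equation}
and then that \eqref{eq:smooth} is likely. The vector $z$ will be a signed sum of histories supplied by the following claim.

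\begin{claim}\label{clm:pattern}
Let $y\in\RR^t$ satisfy $\|y\|^2\le5T/q_0$, and let $\pi_0\in\{-1,+1\}$. There is $\pi\in\{-1,+1\}^{t+1}$ with first entry $\pi_0$ such that $\|\pi\|\le e^{L/(20T)}$, and $\pi_{s+1}=\sgn y_s$ whenever $|y_s|\ge1$.
\end{claim}

\begin{proof}
Use the construction of Section~\ref{sec:single} with $t-1$ in place of $t$. By \eqref{eq:unsafe} and Lemma~\ref{lem:anti}, $\EE[n-|U|]\le CTn/\sqrt d$. By Lemma~\ref{lem:safe}, $\EE|N(v)\cap U|=p\,\EE|U|$, and so $\EE|N(v)\setminus U|\le CT\sqrt d$. By \eqref{eq:theta},
$$\kappa|\theta^\sigma_s|\le p|M_s|+p(n-|U|)+|N(v)\setminus U| .$$
Hence, by Markov's inequality, \eqref{eq:G} and \eqref{eq:R}, there is a constant $C_2\ge1$ for which the following event in $\cF_{t-1}$ has probability at least $1/4$: we have $S_0(v)=\pi_0$, the event $\cR_{t-1}$ holds, and $|\theta_s^\sigma|\le C_2T$ for all $\sigma$ and $s$.

Let $W=\{y'\in\RR^t:\|y'-2C_2Ty\|\le2\sqrt T\}$. On the above event, $Y\in W$ implies that $S_{s+1}(v)=\sgn y_s$ whenever $|y_s|\ge1$. Translating a symmetric set by a vector $u$ multiplies its Gaussian measure by at least $e^{-\|u\|^2/2}$. Therefore
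$$\PP[\Gamma\in W]\ge\tfrac34\exp(-2C_2^2T^2\|y\|^2)\ge\exp(-CT^7\log^4T)=e^{-o(L/T)} .$$
By Lemma~\ref{lem:llt}(i) and the pigeonhole principle, some $\pi$ with the required entries has $\nu(\pi)\ge e^{-L/(10T)}$. Now apply \eqref{eq:norm}.
\end{proof}

\begin{claim}\label{clm:bump}
For each $r<t$ there is $\chi^r\in\{0,1\}^{t+1}$ with $\|\chi^r\|\le e^{L/(20T)}$ such that $\chi^r_0=0$, $\chi^r_{r+1}=1$, and $\chi^r_{s+1}=0$ whenever $s$ is not close to $r$.
\end{claim}

\begin{proof}
For $\tau\in\{-1,+1\}^t$ let
$$f(\tau)=4+\max_{s\text{ not close to }r}\frac{\one(\tau_s\ne\tau_r)}{q(r,s)},$$
where an empty maximum is $0$. Then $a:=\EE_\nu f\le T+4$ and $\EE_\nu f^2\le32+2T/q_0$. The vector $x=\EE_\nu[f\tau_r\tau]$ has entries
$$x_s=a-2\EE_\nu[f\one(\tau_s\ne\tau_r)]=-a+2\EE_\nu[f\one(\tau_s=\tau_r)] .$$
So $x_r=a$, and $x_s\le a-2$ if $s$ is not close to $r$. By \eqref{eq:pos}, $x_s\ge-a+2$ for all $s$.

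By \eqref{eq:norm} there is $\tau^0\in\{-1,+1\}^t$ with $\|\tau^0\|^2\le T$. Negating it if necessary, we may assume $\tau^0_r=1$. Put $y=(a-1)\tau^0-x$. Then $\|y\|^2\le5T/q_0$ by \eqref{eq:norm}. Moreover, $y_r=-1$; if $\tau_s^0=-1$, then $y_s\le-1$; and if $\tau^0_s=1$ and $s$ is not close to $r$, then $y_s\ge1$. Let $\pi$ and $\pi'$ be given by Claim~\ref{clm:pattern} for $\tau^0$ and for $y$ respectively, with the same first entry. Then $\chi^r=(\pi-\pi')/2$ is as required.
\end{proof}

Suppose that $\zeta$ satisfies \eqref{eq:smooth}. Being good is invariant under negation, so we may assume $\zeta_t=1$. By \eqref{eq:pos}, the vector $y=2\Sigma_{t-1}\one$ has all entries at least $1$, and $\|y\|\le2T$. So Claim~\ref{clm:pattern} gives $\|(\zeta_0,1,\dots,1)\|\le e^{L/(20T)}$. Put
$$z=(\zeta_0,1,\dots,1)-2\sum_{r<t:\ \zeta_{r+1}=-1}\chi^r .$$
By \eqref{eq:smooth}, $z_s=1$ wherever $\zeta_s=1$. Also $z_s\le-1$ wherever $\zeta_s=-1$, and $\|z\|\le2Te^{L/(20T)}\le e^{L/(10T)}$. Hence $\zeta$ is good.

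It remains to show that \eqref{eq:smooth} is likely.

\begin{claim}\label{clm:close}
If $r,s\le t$ and $q(r,s)\le q$, where $q_0\le q\le1/4$, then $q(r+1,s+1)\le C\sqrt{q\log T}$.
\end{claim}

\begin{proof}
Let $a=\lceil\sqrt q\,n\rceil$ and $\rho=9\sqrt{dq\log T}$. Let $x,y\in\{0,\pm1\}^n$ have at most $2qn$ and exactly $a$ non-zero entries, respectively. Then $y^{\mathsf T}(A-\EE A)x$ is a sum of independent centred terms bounded by $2$, with total variance at most $4dqa$. Since $\rho=o(dq)$, Bernstein's inequality shows that it is at least $a\rho$ with probability at most $\exp(-a\rho^2/(9dq))=T^{-9a}$. There are at most $(2en/a)^{2a}\le T^{6a}$ choices of $(x,y)$. So w.o.p., for every such $x$, fewer than $a$ entries of $(A-\EE A)x$ have absolute value at least $\rho$.

On $\cG$, the vector $x=(S_r-S_s)/2$ has at most $2qn$ non-zero entries, and the entries of $(\EE A)x$ are bounded by $d^{1/2-\delta/2}+1\le\rho$. Thus $|h_r-h_s|\le4\rho$ at all but at most $a$ vertices. If $S_{r+1}(v)\ne S_{s+1}(v)$, then $h_r(v)h_s(v)\le0$, and so $|h_s(v)|\le|h_r(v)-h_s(v)|$. Therefore
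$$q(r+1,s+1)\le a/n+\PP[|h_s(v)|\le4\rho]+O(d^{-\delta}),$$
and the claim follows from Lemma~\ref{lem:anti}.
\end{proof}

For close $r,s<t$, two applications of Claim~\ref{clm:close} give
$$q(r+2,s+2)\le CT^{-1}(\log T)^{-1/4}.$$
Take a spanning forest of the graph of close pairs. It has fewer than $T$ edges. By the union bound over these edges, with probability $1-o(1)$ we have $S_{r+2}(v)=S_{s+2}(v)$ for all close $r,s$. This is \eqref{eq:smooth} for $\zeta=(S_1(v),\dots,S_{t+1}(v))$.\qed

\subsection{A face of an orthant: proof of Lemma~\ref{lem:face}}\label{sec:face}

For $s<t$ put $f_s(\tau)=\zeta_s\tau_s-\zeta_t\tau_t$ and $a_s=(\EE_\nu f_s^2)^{1/2}$. By Claim~\ref{clm:eig}, $a_s\ge e^{-L/2}$. Each $f_s(\tau)$ is either $0$ or $-2\zeta_t\tau_t$, so $f_rf_s\ge0$ and $f_s\zeta_t\tau_t\le0$. Consequently, the vector $y'=\sum_{s<t}\EE_\nu[f_s\tau]/a_s$ satisfies
$$\|y'\|\le T,\qquad c:=-\zeta_ty'_t\in[0,T],\qquad\zeta_sy'_s+c\ge a_s\quad(s<t).$$
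Let $z$ witness that $\zeta$ is good, and put $y^*=y'+cz$. Then $y^*_t=0$, $\zeta_sy_s^*\ge a_s$ for $s<t$, and $\|y^*\|\le1/\beta$, where $\beta=e^{-L/(10T)}/(2T)$.

Consider the points
$$\beta y^*+x\Sigma_te_t+u,\qquad\text{where }u_t=0\text{ and }\|u\|\le\beta/2 .$$
They have last coordinate $x$ and norm at most $3$. By \eqref{eq:dual}, $|u_s|=|\zeta_su_s-\zeta_tu_t|\le\beta a_s/2$. So coordinate $s<t$ of such a point, multiplied by $\zeta_s$, is at least $\beta a_s/2-\eta\ge\eta$. Hence all these points lie in $J\times\{x\}$.

Now $\Gamma=\Gamma_t\Sigma_te_t+\Gamma'$, where $\Gamma_t$ is standard normal and $\Gamma'$ is an independent standard Gaussian vector in the $t$-dimensional Euclidean space $(\{u:u_t=0\},\|\cdot\|)$. A ball of radius $\beta/2$ in this space has volume at least $(\beta/\sqrt T)^T$. So the integral in the lemma is at least
$$(2\pi)^{-T/2}\,e^{-(\|\theta\|+3)^2/2}\,(\beta/\sqrt T)^T=e^{-L/10-O(T\log T)}\ge e^{-L/5}.$$
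This completes the proof.\qed

\section{Reaching unanimity: proofs of Theorems~\ref{thm:main} and~\ref{thm:lead}}\label{sec:unanimity}

\begin{lemma}[Growth of the lead]\label{lem:growth}
Suppose that $k$ and $b$ satisfy \eqref{eq:kb} and that $M_0=b$. Then with high probability $M_t=b\,d^{t/2+o(1)}$ for all $t\le k$.
\end{lemma}

\begin{proof}
First let $S_0$ be any configuration with $|M_0|\le b$, and obtain $S_0'$ by changing one state from $-1$ to $+1$. Then $S'_t\ge S_t$ for all $t$. Let $D_t$ be the set on which they differ. With high probability the conclusions of Lemmas~\ref{lem:nbhd}, \ref{lem:var}(i) and~\ref{lem:ties} hold for $S_0$; suppose that they do.

Let $t<k$, so that $|D_t|\le n/d$. By Lemma~\ref{lem:nbhd}(d), each $u\in D_t$ has at least $e^{-L}\sqrt d/3$ neighbours $w$ with $h_t(w)=-1$. In the primed process such a $w$ has field at least $+1$, so $w\in D_{t+1}$. As $e^{-L}\sqrt d/3>m$, Lemma~\ref{lem:nbhd}(a) gives
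$$|D_{t+1}|\ge\frac{e^{-L}\sqrt d}{3m}\,|D_t| .$$
By \eqref{eq:small} and Lemma~\ref{lem:var}(i), it follows that $\EE|D_t|=d^{t/2+o(1)}$ for $t\le k$.

Recall that $\EE M_t$ is an odd function of $M_0$. It increases by $2\EE|D_t|$ at each of the $b$ changes that take $M_0$ from $-b$ to $b$. So $\EE M_t=b\,d^{t/2+o(1)}$ when $M_0=b$. By Lemma~\ref{lem:var}(ii) and \eqref{eq:kb},
$$\Var[M_t]\le nd^{\,t-1/2+o(1)}\le d^{-2\delta+o(1)}(\EE M_t)^2 .$$
Chebyshev's inequality and a union bound over $t\le k$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lead}]
We may assume $\eps\le1/4$. Put $\delta=\eps/8$, and note that $M_0=nd^{-\ell_0/2}$. Part (i) is vacuous if $\ell_0<\eps$. Otherwise it is Lemma~\ref{lem:growth} with $k=\lfloor\ell_0-\eps\rfloor$ and $b=M_0$.

For (ii), let $k=\lceil\ell_0+\eps\rceil-1$, so that $\ell_0+\eps-1\le k<\ell_0+\eps$. Let $b$ be the largest integer with the parity of $n$ that is at most $\min\{M_0,nd^{-k/2-\delta}\}$. Then $b\ge M_0d^{-5\eps/8}/2$, so \eqref{eq:kb} holds. Also $bd^{k/2}\ge nd^{-1/2+\eps/2}/2$.

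By monotonicity it suffices to treat the case in which the initial lead is $b$. Then Lemma~\ref{lem:growth} gives, with high probability,
$$pM_k\ge d^{1/2+\eps/2-o(1)}>K\sqrt d .$$
By Lemma~\ref{lem:nbhd}(e), every vertex has a positive field at time $k$, and hence state $+1$ at time $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d>n^{3/5}$, then the theorem of~\cite{FKM} quoted in the introduction applies, and $4\le\lfloor\ell\rfloor+3$. Let $d\le n^{3/5}$; we may assume $\eps\le1/4$. With high probability $\sqrt n/\log n\le|M_0|\le\sqrt n\log n$. Condition on such an $S_0$, and assume by symmetry that $M_0>0$. Then $\ell_0=\ell+o(1)$, and Theorem~\ref{thm:lead} applies with $\eps/2$ in place of $\eps$. Part (ii) gives unanimity in state $+1$ by time $\lceil\ell+\eps\rceil\le\lfloor\ell\rfloor+2$, and unanimity persists. Part (i) gives $|M_t|=o(n)$ for all $t\le\ell-\eps$, so $t^*>\ell-\eps$.
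\end{proof}

\section{Local limit theorem: proof of Lemma~\ref{lem:llt}}\label{sec:llt}

We use the following multivariate Berry--Esseen theorem, in which $|\cdot|$ is the usual Euclidean norm.

\begin{theorem}[Bentkus~\cite{Ben}]\label{thm:bentkus}
Let $X_1,\dots,X_N$ be independent centred random vectors in $\RR^r$ whose sum $X$ has identity covariance, and let $Z$ be a standard Gaussian vector. For every convex set $W$,
$$|\PP[X\in W]-\PP[Z\in W]|\le Cr^{1/4}\sum\nolimits_i\EE|X_i|^3 .$$
\end{theorem}

Throughout, we condition on an atom of $\cF_t$ contained in $\cR_t$. Choose a set $U_0$ of $\lfloor n/\sqrt d\rfloor$ safe vertices with a common history $\tau$. Write
$$Y=Y'+\Xi\tau,\qquad\text{where }\ \Xi=\frac1\kappa\sum_{w\in U_0}(A_{vw}-p).$$
Then $Y'$ and $\Xi$ are independent. The covariance matrices of $Y$ and $Y'$ differ from $\Sigma_t$ by at most $d^{-1/5+o(1)}$ in each entry. By Claim~\ref{clm:eig}, every convex combination of these three matrices has its eigenvalues in $[e^{-L}/2,2T]$. This has two consequences.

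First, by Theorem~\ref{thm:bentkus}, each of $Y$ and $Y'$ agrees on convex sets with the centred Gaussian vector of the same covariance, up to an error of at most
$$CT^{1/4}\cdot np\,(2Te^L)^{3/2}\kappa^{-3}=d^{-1/2+o(1)} .$$

Second, consider the centred Gaussian density with any such covariance. By \eqref{eq:small}, this density and its first derivatives, in the argument $y$ and in the entries of the covariance, are bounded by $d^{o(1)}e^{-|y|^2/(8T)}$. Integrating this bound over any set of coordinates gives at most $d^{o(1)}$. So the Gaussian measure of a set is $d^{o(1)}$-Lipschitz in the covariance. Likewise, the integral of the density over $J\times\{x\}$ is $d^{o(1)}$-Lipschitz in $x$, in the endpoints of the box $J$, and in the covariance. These two observations prove (i).

For (ii), define $\psi(y)=\PP[\Xi\tau_t=x-y]$ on the lattice of spacing $1/\kappa$ that carries $Y'_t$. Extend $\psi$ to $\RR$ by giving each point the value at a nearest lattice point. Now $\kappa\Xi$ is a centred binomial variable with variance $\Theta(\sqrt d)$. So $\psi$ is unimodal, and
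\begin{equation}\label{eq:psi}
\max\psi=O(d^{-1/4}),\qquad\kappa\int\psi(y)\,dy=1,\qquad\kappa\int|y-x|\,\psi(y)\,dy=O(d^{-1/4}).
\end{equation}
W.o.p.\ $|\Xi|\le md^{-1/4}$. Let $J^+$ and $J^-$ be obtained by moving every endpoint of $J$ outwards and inwards, respectively, by this amount. Up to an error $n^{-\omega(1)}$, the probability $\PP[Y\in J\times\{x\}]$ lies between the two numbers
$$\EE\big[\one\big((Y'_0,\dots,Y'_{t-1})\in J^\pm\big)\,\psi(Y'_t)\big].$$
The superlevel sets of each integrand are convex. Hence replacing $Y'$ by the Gaussian vector of the same covariance changes these numbers by at most $d^{-1/2+o(1)}\max\psi\le d^{-3/4+o(1)}$. By \eqref{eq:psi} and the Lipschitz bounds, both Gaussian expectations equal
$$\frac1\kappa\Big(\int_J\varphi(y,x)\,dy+O(d^{-1/5+o(1)})\Big).$$
This proves (ii).\qed

\section{Discussion}\label{sec:discussion}

We have shown that the initial majority takes over $G(n,p)$ once $d\ge\exp((\log n)^{\alpha})$ with $\alpha>9/10$, and that it needs $\log n/\log d+O(1)$ rounds to do so. The conjecture of~\cite{BCOTT} concerns all $d\to\infty$, and it remains open below our range.

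The exponent $9/10$ comes from Lemma~\ref{lem:ties}. In each of $T$ rounds we lose a factor $\exp(T^{8+o(1)})$ in the number of ties, and we need the total loss to be $d^{o(1)}$. We do not expect this exponent to be best possible. However, even a loss of $2^T$ per round, which arises from summing over histories, cancels the gain of $\sqrt d$ once $\log d$ is of order $\sqrt{\log n}$. To reach polylogarithmic degrees along these lines, one would want to show that a vertex is tied at time $t$ with probability at least $t^{-O(1)}d^{-1/2}$. We do not know how to prove the analogous bound even for the limiting Gaussian process of~\cite{KM}.

A second question concerns the smallest lead that decides the outcome. Theorem~\ref{thm:lead} shows that $\sqrt n\,d^{-1/4+\eps}$ suffices, whereas Tran and Vu~\cite{TV} conjecture that a large multiple of $\sqrt{n/d}$ is enough. Our exponent $1/4$ comes from Lemma~\ref{lem:var}(ii), which takes no account of cancellation between the effects of different edges.

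\begin{thebibliography}{99}

\bibitem{BCOTT} I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz and L.-Y.~Tan, Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs, \emph{Stochastic Process. Appl.} 126 (2016), 2719--2733.

\bibitem{Ben} V.~Bentkus, A Lyapunov-type bound in $\RR^d$, \emph{Theory Probab. Appl.} 49 (2005), 311--323.

\bibitem{Bol} B.~Bollob\'as, The diameter of random graphs, \emph{Trans. Amer. Math. Soc.} 267 (1981), 41--52.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CKLT} D.~Chakraborti, J.~H.~Kim, J.~Lee and T.~Tran, Majority dynamics on sparse random graphs, \emph{Random Structures Algorithms} 63 (2023), 171--191.

\bibitem{FKM} N.~Fountoulakis, M.~Kang and T.~Makai, Resolution of a conjecture on majority dynamics: rapid stabilisation in dense random graphs, \emph{Random Structures Algorithms} 57 (2020), 1134--1156.

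\bibitem{GS} G.~Goel and A.~Sah, Majority dynamics on sparse random graphs, arXiv:2609.14957 (2026).

\bibitem{GO} E.~Goles and J.~Olivos, Periodic behaviour of generalized threshold functions, \emph{Discrete Math.} 30 (1980), 187--189.

\bibitem{J} S.~Jaffe, A new bound in majority dynamics on random graphs, arXiv:2503.14401 (2025).

\bibitem{KM} Y.~Kanoria and A.~Montanari, Majority dynamics on trees and the dynamic cavity method, \emph{Ann. Appl. Probab.} 21 (2011), 1694--1748.

\bibitem{KT} J.~H.~Kim and B.~Tran, A new density limit for unanimity in majority dynamics on random graphs, arXiv:2503.07447 (2025).

\bibitem{LR} J.~Lei and A.~Rinaldo, Consistency of spectral clustering in stochastic block models, \emph{Ann. Statist.} 43 (2015), 215--237.

\bibitem{TV} B.~Tran and V.~Vu, The ``power of few'' phenomenon: the sparse case, \emph{Random Structures Algorithms} 66 (2025).

\end{thebibliography}
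\end{document}
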